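# Correction-free representations and single-term Stein factors for univariate targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapin and Swan recently represented the $n$th derivative of the solution of a weighted Stein equation through the derivative of order $k\in\{n-1,n,n+1\}$ of the test function, up to pointwise corrections. They gave sufficient conditions for the corrections to vanish and verified them for the integrated Pearson family. We improve this in two ways.

First, we construct, for every density and every weight, a derivative of order $n$ whose three representations carry no correction. Their envelopes are sharp, and only moment and integrability assumptions are needed.

Second, for the ordinary derivative and every $k\ge3$, we list all densities and weights that have a finite Stein factor. The list consists of polynomial multiples of Pearson densities and of their Möbius transforms, together with two exceptional families. For $k=n+1$ we compute the optimal factor in closed form.

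We also obtain the best Stein factors valid for all log-concave targets. With the Stein kernel as weight, these include $\|f'\|\le\min\{2\|h'\|/\sigma,\ \|h''\|\}$.

## 1. Introduction

Stein's method relies on estimates for the solution of a differential equation. The most convenient estimates involve a single derivative of the test function. The Gaussian target shows what one may hope for.

**Theorem 1.1.** *Let $Z$ be standard Gaussian and let $f_h$ be the canonical solution of $f'-xf=h-\mathbb Eh(Z)$. For $n\ge1$,*
$$\|f_h^{(n)}\|\le\min\Big\{2\|h^{(n-1)}\|,\ \frac{\Gamma(\frac{n+1}2)}{\sqrt2\,\Gamma(\frac n2+1)}\|h^{(n)}\|,\ \frac{\|h^{(n+1)}\|}{n+1}\Big\}.$$
*The constants are optimal, and no other derivative of $h$ can be used on its own.*

*Proof by bibliography.* The three bounds are in [Dal08], [Gau16] and [GR96] respectively. For the last sentence see [Dal08, Gau24]. ∎

For a general density $p$ and a weight $w$, the Stein equation is
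$$wf'+s_wf=h-\mathbb Eh(Z),\qquad s_w=(wp)'/p,\quad Z\sim p. \tag{1.1}$$
Low-order bounds for (1.1) appear in [Döb15, GS23, Eic26], and iterative bounds involving several derivatives of $h$ in [DGV17].

The closest work is that of Rapin and Swan [RS26]. They show that only the three orders of Theorem 1.1 can give single-term bounds (their Lemma 2.13). At these orders they represent $f^{(n)}$ as a kernel integral plus pointwise corrections (Theorem 2.16). They give sufficient conditions for the corrections to cancel (Corollary 2.17). They then check these conditions for integrated Pearson laws weighted by their Stein kernel (Theorem 3.29).

Their conditions are restrictive: imposed up to order two, they already force the Pearson case (Remark 3.4). This leaves two questions. What replaces the closed calculus for other targets? And for which pairs $(p,w)$ does a single-term bound hold?

**Contributions.** Theorem 2.1 answers the first question. It extends the three Pearson representations and their sharp envelopes to every density and weight, after replacing $d^n/dx^n$ by an explicit operator $L_n$. For smooth data this operator is the only possible choice, and in the Pearson case it equals $d^n/dx^n$.

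Theorem 2.4 answers the second question by a necessary and sufficient condition in the form of an explicit list. It applies at each fixed order with $k\ge3$, and it also decides when the uniform factor is finite. The list contains non-Pearson targets at every order.

Theorem 3.3 evaluates the optimal factor for $k=n+1$, and Theorem 3.6 gives sharp universal factors for log-concave targets. For $k=n$ and $k=n-1$ we identify the optimal factor as the supremum of an explicit function, but do not evaluate it in closed form.

**Remark 1.2.** Several ingredients are classical.

- The functions $W_j/p$ below are the weights of Papathanasiou's variance expansion [Pap88]; see also [ERS19].
- The nested form of $L_n$ is a Frobenius–Pólya factorization [Pól22]. Weighted gradients play a similar role in the intertwinings of [BJ14].
- The projective treatment of operators acting on spaces of polynomials follows the viewpoint of [GKM08]. Our Wronskian count is Plücker's formula for rational curves.
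- Möbius transforms of the classical weights are studied in [VB19].

**Outline of the paper.** Section 2 states the general results. Section 3 works out their consequences, and Section 4 gives an application. The proofs for Sections 2 and 3 are in Appendices A and B.

## 2. Representations, envelopes and factors

### 2.1 Notations

The density $p$ is positive almost everywhere on an open interval $I=(l,u)$ and zero elsewhere. The weight $w$ is measurable and nonzero almost everywhere. Functions that agree almost everywhere are identified. For $h\in L^1(p)$, the canonical solution of (1.1) is
$$f_h=\frac{G_h}{wp},\qquad G_h(x)=\int_l^x\big(h-\mathbb Eh(Z)\big)p .$$
With $\mu=\mathbb EZ$, the Stein kernel is $\tau_p=-G_{\mathrm{Id}}/p$. The density is *integrated Pearson* if $\tau_p$ is a polynomial of degree at most two.

We write $\Pi_d$ for the real polynomials of degree at most $d$. The symbols $\|\cdot\|$ and $\operatorname{osc}$ denote the essential supremum norm and the essential oscillation on $I$. Whenever $g^{(j)}$ appears with $j\ge1$, we require $g\in C^{j-1}(I)$ with $g^{(j-1)}$ locally absolutely continuous. Regularity is thus imposed across any interior zeros of $p$; if there are none, this is the convention of [RS26]. The optimal Stein factor is
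$$c^{n,k}_{p,w}=\sup\{\|f_h^{(n)}\|:\ \|h^{(k)}\|\le1\}.$$

The iterated tails are $\underline P_0=\overline P_0=p$ and
$$\underline P_{j+1}(x)=\int_l^x\underline P_j=\frac{\mathbb E(x-Z)_+^j}{j!},\qquad \overline P_{j+1}(x)=\int_x^u\overline P_j=\frac{\mathbb E(Z-x)_+^j}{j!}.$$
Here $P=\underline P_1$ and $\overline P=\overline P_1$ are the distribution and survival functions. When $\mathbb E|Z|^j<\infty$, set
$$W_j=\underline P_j\overline P_{j+1}+\underline P_{j+1}\overline P_j .$$
Then $W_0=p$ and $W_1=\tau_pp$. For $j\ge1$, $W_j$ is positive and locally absolutely continuous on $I$.

### 2.2 A derivative adapted to the target

Define
$$\omega_j=\frac{W_{j+1}}{wW_j},\qquad L_0f=f,\qquad L_{j+1}f=\omega_j\Big(\frac{L_jf}{\omega_j}\Big)',$$
and
$$\widetilde K^{n,k}(x,v)=\frac{(-1)^{n+k}\,\overline P_{n+1}(x)\underline P_k(v)\mathbf 1_{\{v\le x\}}-\underline P_{n+1}(x)\overline P_k(v)\mathbf 1_{\{v>x\}}}{w(x)W_n(x)p(v)}.$$

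**Theorem 2.1.** *Let $n,k\ge0$ with $|n-k|\le1$, and let $\mathbb E|Z|^{\max(n,k)}<\infty$. Suppose that, for some $x\in I$,*
$$\int_l^x\underline P_k|h^{(k)}|+\int_x^u\overline P_k|h^{(k)}|<\infty . \tag{2.1}$$
*Then $h\in L^1(p)$, $L_nf_h$ is well defined, and almost everywhere*
$$L_nf_h(x)=\begin{cases}\mathbb E\big[\widetilde K^{n,n-1}(x,Z)\big(h^{(n-1)}(Z)-h^{(n-1)}(x)\big)\big],&k=n-1,\\[2pt] \mathbb E\big[\widetilde K^{n,k}(x,Z)\,h^{(k)}(Z)\big],&k\in\{n,n+1\}.\end{cases} \tag{2.2}$$
*In the three respective cases, $|L_nf_h|$ is at most*
$$\frac{\operatorname{osc}(h^{(n-1)})}{|w|},\qquad \frac{\underline P_{n+1}\overline P_{n+1}}{|w|W_n}\operatorname{osc}(h^{(n)}),\qquad |\omega_n|\,\|h^{(n+1)}\|, \tag{2.3}$$
*and each of these envelopes is sharp.*

Condition (2.1) holds whenever $h^{(k)}$ is bounded. No smoothness of $p$ or $w$ and no boundary condition is required.

Suppose that $p$ is integrated Pearson with $\tau_p''=2\kappa_2$, and that $w=\tau_p$. The known formula for Papathanasiou's weights [Joh93] gives $\omega_j=1/((j+1)(1-j\kappa_2))$. Hence $L_n=d^n/dx^n$, and (2.2) reduces to [RS26, Theorem 3.29].

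**Proposition 2.2.** *Suppose that $p$ and $w$ are smooth and do not vanish, and that $\mathbb E|Z|^n<\infty$. Then $L_n$ is the only linear differential operator of order $n$ with leading coefficient $1$ that annihilates $f_h$ for all $h\in\Pi_n$.*

Thus no other operator of this form can be bounded in terms of $\|h^{(n+1)}\|$ alone.

### 2.3 The ordinary derivative

We use the weighted Mills ratios $\underline m=P/(wp)$ and $\overline m=\overline P/(wp)$. As in [RS26], set
$$K^{n,k}(x,v)=\frac{(-1)^k\overline m^{(n)}(x)\underline P_k(v)\mathbf 1_{\{v\le x\}}-\underline m^{(n)}(x)\overline P_k(v)\mathbf 1_{\{v>x\}}}{p(v)},$$
$$U^{n,k}=|\overline m^{(n)}|\,\underline P_{k+1}+|\underline m^{(n)}|\,\overline P_{k+1}.$$

**Definition 2.3.** The pair $(p,w)$ is *$(n,k)$-exact* if $f_h\in\Pi_{n-1}$ for every $h\in\Pi_{k-1}$.

Every pair is exact when $k\le1$. For $k=2$, exactness means $\tau_p/w\in\Pi_{n-1}$, which places no restriction on the density. The first restrictions on $p$ arise at $k=3$.

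**Theorem 2.4.** *Let $k\ge3$, $|n-k|\le1$ and $\mathbb E|Z|^k<\infty$. The following are equivalent.*

**(a)** *There is an almost everywhere finite function $U$ such that $|f_h^{(n)}|\le U\|h^{(k)}\|$ whenever $\|h^{(k)}\|<\infty$.*

**(b)** *The pair $(p,w)$ is $(n,k)$-exact.*

**(c)** *There are an integer $N$, real polynomials $T,S,C,D$ with $T>0$ on $I$, $D\neq0$ and $N+\deg D\le n-1$, and a positive function $q\in C^1(I)$, such that*
$$p=\frac{Cq}{T},\qquad w=\frac{T}{CD},\qquad Tq'=Sq,\qquad (1+|x|)^Nq(x)\to0\ \text{ at } l \text{ and } u, \tag{2.4}$$
*and one of the following holds.*

- **(i)** *$S\in\Pi_2$, $\ NT+xS\in\Pi_2$ and $\deg C\le N+2-k$.*
- **(ii)** *$k=3$ and, for some $g_1,g_2\in\Pi_N$ and $h_1,h_2\in\Pi_2$,*
$$C=g_1g_2'-g_1'g_2,\qquad T=g_1h_2-g_2h_1,\qquad S=h_1g_2'-h_2g_1'.$$
- **(iii)** *$k=N=4$, $C$ is square-free of degree $2$ or $3$, and, for some $Q\in\Pi_2$ and $R\in\Pi_1$,*
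$$T=QH+RC,\qquad S=-2QH'-4R'C,\qquad\text{where } H=2C'^2-3CC''.$$

*Under these conditions, if $\|h^{(k)}\|<\infty$, then*
$$f_h^{(n)}(x)=\mathbb E[K^{n,k}(x,Z)h^{(k)}(Z)]+\mathbf 1_{\{k=n-1\}}\frac{h^{(n-1)}(x)}{w(x)}. \tag{2.5}$$
*Moreover*
$$c_{p,w}^{n,k}=\sup_I\Big(U^{n,k}+\frac{\mathbf 1_{\{k=n-1\}}}{|w|}\Big).$$
*For $k\in\{n,n+1\}$ this factor is always finite. For $k=n-1$ it is finite if and only if $1/w$ is bounded.*

The proof also shows that alternative (i) can always be arranged when $k=n+1$.

## 3. Consequences

### 3.1 The three families

For $k\ge5$ only alternative (i) occurs. It has a simple description.

**Proposition 3.1.** *Assume (2.4) and (i).*

1. *If $\deg T\le2$, then $q/T$ is proportional to an integrated Pearson density, whose Stein kernel is proportional to $T$.*
2. *If $\deg T=3$, then $I$ is bounded. For any real zero $e$ of $T$, there is an integrated Pearson density $p_0$ such that*
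$$\frac{q(x)}{T(x)}\ \propto\ |x-e|^{-N-3}\,p_0\Big(\frac1{x-e}\Big).$$

**Corollary 3.2.** *Let $Z$ have moments of all orders, and fix $\delta\in\{0,1,2\}$. The following are equivalent:*

- *$(p,w)$ is $(k-1+\delta,k)$-exact for infinitely many $k$;*
- *it is so for every $k\ge3$;*
- *$p=Cp_0$ and $w=\tau_{p_0}/(CD)$, where $p_0$ is integrated Pearson and $C,D$ are polynomials with $\deg(CD)\le\delta$.*

For instance, take the Lindley density $(1+x)e^{-x}/2$ on $(0,\infty)$ with $w=x/(1+x)$. Then $c_{p,w}^{n,n}<\infty$ for every $n\ge3$.

For the standard symmetrized Maxwell law, the weight $w=x^{-2}$ gives (2.5) with $k=n-1$ for every $n\ge4$. The corresponding uniform factor is infinite, since $1/w$ is unbounded.

Neither exceptional family can be dropped. Work on $(-1,1)$ and write $\mathcal Ag=wg'+s_wg$.

- Let $p\propto(3+x^2)(9-5x^2)^{-3}$ and $w=(1-x^2)(9-5x^2)/(3+x^2)$. Then $\mathcal Ax=3-5x^2$ and $\mathcal A(3-x^2)=-4x$. Since $wp$ vanishes at $\pm1$, the pair is $(3,3)$-exact.
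- Let $p\propto(1+x^2)(2-x^2)^{-4}$ and $w=(1-x^2)(2-x^2)/(1+x^2)$. Then $\mathcal Ax=2-3x^2$, $\mathcal A(x^2-1)=2x-2x^3$ and $\mathcal A(1+x^2)^2=10x-14x^3$. The pair is $(5,4)$-exact.

Under (i), the finite endpoints of $I$ and the poles of $p$ are zeros of $T\in\Pi_3$. Each example has four such points, so neither is of type (i).

### 3.2 The optimal factor for $k=n+1$

**Theorem 3.3.** *Let $n\ge2$, $w>0$ and $\mathbb E|Z|^{n+1}<\infty$. Then $c^{n,n+1}_{p,w}<\infty$ if and only if $wp$ is locally absolutely continuous, $(1+|x|)^{n-1}wp\to0$ at $l$ and $u$, and*
$$w=w_3x^3+\dots\in\Pi_3,\qquad s_w=s_2x^2+\dots\in\Pi_2,\qquad (n-1)w_3+s_2=0 .$$
*If $w_3=0$, then $p$ is integrated Pearson, $w=\gamma\tau_p$ for some $\gamma>0$, and $c^{n,n+1}_{p,w}=1/(\gamma(n+1)(1-n\kappa_2))$. If $w_3\ne0$, then $I$ is bounded and*
$$c^{n,n+1}_{p,w}=\frac{\mathbb E|Z-e|^{n+1}}{(n+1)\,|s_w(e)+nw'(e)|\ \mathbb E|Z-e|^n}, \tag{3.1}$$
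*where $e=l$ if $w_3<0$, and $e=u$ if $w_3>0$.*

The value for $w_3=0$ is that of [RS26].

**Remark 3.4.** Let $p>0$ on $I$ and $\mathbb E|Z|^3<\infty$. Imposed up to order two, the conditions of [RS26, Corollary 2.17] give $(1,2)$-exactness and $(2,3)$-exactness. The first gives $w\propto\tau_p$, hence $s_2=0$. The second then gives $w_3=0$. So these conditions hold only in the integrated Pearson case.

**Example 3.5.** Let $p\propto x^{-n-2}$ on $(1,2)$ and $w=x(x-1)(2-x)$. This density is not integrated Pearson, but it satisfies the conditions of Theorem 3.3. For $n=2$, formula (3.1) gives the sharp bound
$$\|f_h''\|\le\frac{24\log2-16}{9}\,\|h'''\|.$$

### 3.3 Log-concave targets

**Theorem 3.6.** *Let $p$ be log-concave with variance $\sigma^2$, and let $w=\tau_p$. For every $n\ge0$,*
$$\|L_nf_h\|\le\min\Big\{\frac{\operatorname{osc}(h^{(n)})}{\sigma},\ \|h^{(n+1)}\|\Big\}.$$
*At each order, neither constant can be lowered over the class of log-concave densities. Since $L_1f=f'$ for this weight, we have in particular*
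$$\|f_h'\|\le\min\Big\{\frac2\sigma\|h'\|,\ \|h''\|\Big\},$$
*again with the best constants. Finally, $\|(\tau_pf_h')'\|\le\operatorname{osc}(h')$.*

The bound $\|f_h\|\le\|h'\|$ is known for all targets [Döb15]. The bound $\|(\tau_pf_h')'\|\le2\|h'\|$ was obtained in [GS23] under the condition $2\tau_p+(\mu-x)\tau_p'\ge0$.

## 4. Application

Theorem 3.6 removes all target-specific work from the usual comparison of Stein kernels (see [LRS17]).

**Corollary 4.1.** *Let $Z\sim p$ be log-concave, with mean $\mu$ and variance $\sigma^2$. Let $X$ have mean $\mu$, finite variance, and a density that is positive on a subinterval of $I$ and zero elsewhere. Denote its Stein kernel by $\tau_X$. Then*
$$|\mathbb Eh(X)-\mathbb Eh(Z)|\le\min\Big\{\frac2\sigma\|h'\|,\ \|h''\|\Big\}\ \mathbb E|\tau_X(X)-\tau_p(X)|.$$

*Proof.* We may assume that the right side is finite and that $f_h$ is Lipschitz. Then $\mathbb E[(X-\mu)f_h(X)]=\mathbb E[\tau_X(X)f_h'(X)]$. By (1.1), the left side equals $|\mathbb E[(\tau_p-\tau_X)(X)f_h'(X)]|$. Now apply Theorem 3.6. ∎

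## A. Proofs from Section 2

Throughout the appendices, $a_j=\underline P_j$ and $b_j=\overline P_j$, and
$$A_j(x)=\int_l^xa_jh^{(j)},\qquad B_j(x)=\int_x^ub_jh^{(j)}.$$

### Proof of Theorem 2.1

Condition (2.1) does not depend on $x$. For $j<k$, write $h^{(j)}(v)=h^{(j)}(x)+\int_x^vh^{(j+1)}$. By Tonelli's theorem, (2.1) passes from order $j+1$ to order $j$. In particular $h\in L^1(p)$. Fubini's theorem then gives
$$A_j=a_{j+1}h^{(j)}-A_{j+1},\qquad B_j=b_{j+1}h^{(j)}+B_{j+1}. \tag{A.1}$$

Put $F_j=b_{j+1}A_j-a_{j+1}B_j$. We claim that
$$L_jf_h=\frac{F_j}{wW_j},\qquad 0\le j\le\min(n,k). \tag{A.2}$$
For $j=0$ this is the identity $F_0=G_h$.

Suppose (A.2) holds for some $j\le n-1$. Then $L_jf_h/\omega_j=F_j/W_{j+1}$ is locally absolutely continuous. We have
$$F_j'=W_jh^{(j)}-b_jA_j-a_jB_j,\qquad W_{j+1}'=a_jb_{j+2}-a_{j+2}b_j .$$
Direct expansion gives
$$b_jW_{j+1}+b_{j+1}W_{j+1}'=b_{j+2}W_j,\qquad a_jW_{j+1}-a_{j+1}W_{j+1}'=a_{j+2}W_j .$$
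Therefore
$$F_j'W_{j+1}-F_jW_{j+1}'=W_j\big(W_{j+1}h^{(j)}-b_{j+2}A_j-a_{j+2}B_j\big),$$
and so
$$L_{j+1}f_h=\frac{W_{j+1}h^{(j)}-b_{j+2}A_j-a_{j+2}B_j}{wW_{j+1}}. \tag{A.3}$$
If $j<k$, then (A.1) turns the numerator into $F_{j+1}$. This proves (A.2).

The three cases of (2.2) follow.

- For $k=n-1$, use (A.3) with $j=n-1$.
- For $k=n$, use (A.2).
- For $k=n+1$, (A.1) gives $F_n=-(b_{n+1}A_{n+1}+a_{n+1}B_{n+1})$.

The kernels $\widetilde K^{n,n-1}(x,\cdot)$ and $\widetilde K^{n,n+1}(x,\cdot)$ have constant sign, with means $-1/w$ and $-\omega_n$. The kernel $\widetilde K^{n,n}(x,\cdot)$ has mean zero, and each of its two branches has absolute mass $a_{n+1}b_{n+1}/(|w|W_n)$. This proves (2.3).

For sharpness at $x$, take $h^{(n+1)}=1$ in the third bound and $h^{(n)}=\operatorname{sgn}(x-\cdot)$ in the second. In the first, let $h^{(n-1)}$ be a bump of height one that concentrates at $x$. ∎

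### Proof of Proposition 2.2

By (2.2), $L_jf_h=0$ for $h\in\Pi_j$, and $L_jf_h=-\omega_j$ for $h=x^{j+1}/(j+1)!$. Each $L_j$ has order $j$ and leading coefficient $1$. The difference between $L_n$ and a competing operator is therefore of the form $\sum_{j<n}\gamma_jL_j$. Testing it on $h=x,x^2,\dots,x^n$ in turn gives $\gamma_0=\dots=\gamma_{n-1}=0$. ∎

### Proof of Theorem 2.4

Write $d=k-1\ge2$ and $\mathcal W=\{h\in\Pi_d:\mathbb Eh(Z)=0\}$. This space has dimension $d$.

The implication (a)⇒(b) holds because $\|h^{(k)}\|=0$ on $\Pi_{k-1}$. Steps 1–3 prove (b)⇒(c), and Step 4 proves (c)⇒(b). Step 5 proves (2.5), and hence (a). Step 6 treats finiteness of the factor.

**Step 1: the coefficients are rational.** Assume (b). The map $h\mapsto f_h$ is injective on $\mathcal W$. Let $D$ be a greatest common divisor of the polynomials in its range. Put
$$g_h=f_h/D,\qquad V=\{g_h:h\in\mathcal W\},\qquad N=\max_{g\in V}\deg g,\qquad q=Dwp .$$
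Then $\dim V=d$, the elements of $V$ have no common complex zero, and $d-1\le N\le n-1-\deg D$. Moreover $G_h=qg_h$.

Near any point of $I$ some $g_h$ is nonzero, so $q$ has a locally absolutely continuous version. It does not vanish, because $G_{\mathrm{Id}}=-W_1<0$. Changing the sign of $D$ if needed, we take $q>0$.

At a finite endpoint choose $g_h$ that is nonzero there. At an infinite endpoint choose $g_h$ of degree $N$. Since $G_h\to0$, we obtain the boundary condition in (2.4).

Differentiating $G_h=qg_h$ gives
$$\frac qp\,g_h'+\frac{q'}p\,g_h=h . \tag{A.4}$$
By Cramer's rule, applied to two independent elements of $V$, the functions $q/p$ and $q'/p$ are rational. Write them as $T/C$ and $S/C$, where the real polynomials $T,S,C$ have no common zero. Then the first three identities of (2.4) hold, and
$$Tg_h'+Sg_h=Ch,\qquad h\in\mathcal W. \tag{A.5}$$

If $C(z)=T(z)=0$, then (A.5) gives $S(z)g(z)=0$ for all $g\in V$, which is impossible. Hence
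$$T\text{ and }C\text{ have no common zero.} \tag{A.6}$$
Since $p=Cq/T$ is integrable, $T$ has no zero in $I$. We choose the signs so that $T>0$. In particular $q$ and $p$ are smooth.

**Step 2: counting the zeros of $C$.** Put $B=S/N$, $A=T+xB$ and $\nu=\max(\deg A,\deg B)$. Then
$$Tg'+Sg=Ag'+B(Ng-xg'). \tag{A.7}$$
Regard $g\in V$, $h\in\mathcal W$, the pair $A,B$, and $C$ as binary forms in $(x,y)$ of degrees $N$, $d$, $\nu$ and $c=\nu+N-1-d$ respectively. This is legitimate: $\mathcal W$ contains a polynomial of degree $d$, so $\deg C\le c$. By Euler's identity, (A.5) becomes
$$A\,\partial_xg_h+B\,\partial_yg_h=Ch. \tag{A.8}$$
By the choice of $\nu$, the forms $A,B,C$ have no common zero on the complex projective line. By the choice of $N$, neither do the elements of $V$.

The shape of (A.8) and these two properties are preserved by linear changes of variables. For the count we may therefore assume that $C$ has no zero at infinity, and set $y=1$ again. Then (A.5) and (A.6) hold in the new coordinate, with $\deg C=c$.

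Let $z$ be a zero of $C$ of multiplicity $m$. Suppose $g\in V$ vanishes at $z$ to exact order $j\ge1$. As $T(z)\ne0$, the polynomial $Tg'+Sg$ vanishes there to exact order $j-1$. By (A.5),
$$j\ge m+1. \tag{A.9}$$
So $V$ has a basis whose orders of vanishing at $z$ satisfy $j_0=0$ and $j_i\ge m+i$ for $1\le i\le d-1$. The Wronskian of $V$ therefore vanishes at $z$ to order at least $\sum_i(j_i-i)\ge m(d-1)$.

Put $\varepsilon=N+1-d$, so that $0\le\varepsilon\le n-k+1\le2$. A basis with distinct degrees shows that the Wronskian, which is nonzero, has degree at most
$$\sum_{i=0}^{d-1}(N-i)-\binom d2=d\varepsilon .$$
Summing over the zeros of $C$ yields
$$c\,(d-1)\le d\,\varepsilon. \tag{A.10}$$

If $c\le\varepsilon$, then $\nu=c+2-\varepsilon\le2$ and $\deg C\le\varepsilon=N+2-k$. This is alternative (i).

Otherwise (A.10) forces $d\le\varepsilon+1$. This cannot happen when $k=n+1$, since then $\varepsilon=0$. The remaining possibilities are $d=2$ and $(d,\varepsilon,c)=(3,2,3)$.

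**Step 3: the exceptional cases.** Let $d=2$. Take a basis $h_1,h_2$ of $\mathcal W$, and put $g_i=g_{h_i}$. Cramer's rule in (A.4) gives (2.4) with the polynomials displayed in (ii). It remains to check that this $T$ has no zero in $I$; its sign can then be fixed by exchanging the indices.

We have $qT=G_{h_1}h_2-G_{h_2}h_1$. If this vanished at $x\in I$, some nonzero $h\in\mathcal W$ would satisfy $h(x)=G_h(x)=0$. Then $\int_l^xhp=\int_x^uhp=0$, so the quadratic $h$ would have three zeros. This is impossible.

Now let $(d,\varepsilon,c)=(3,2,3)$, so that $N=4$ and $\nu=3$. We work over $\mathbb C$, at first in the coordinate of Step 2.

Suppose that $C$ has a zero $z$ of multiplicity $m\ge2$. By (A.9), the two-dimensional space $\{g\in V:g(z)=0\}$ consists of all multiples of $(x-z)^3$ of degree at most four. Applying (A.9) to $(x-z)^3$ gives $m=2$, so $C$ has another zero $z'$. But then $(x-z)^3(x-z')\in V$ violates (A.9) at $z'$.

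Hence $C$ is proportional to a product $\ell_1\ell_2\ell_3$ of pairwise independent linear forms. Some nonzero element of $V$ vanishes at any two given zeros of $C$, and by (A.9) it vanishes doubly there. Thus
$$V=\operatorname{span}\{\ell_1^2\ell_2^2,\ \ell_2^2\ell_3^2,\ \ell_3^2\ell_1^2\}. \tag{A.11}$$

Return to the original coordinates, and scale the forms so that $\ell_1+\ell_2+\ell_3=0$. The Hessian of the cubic form $C$ equals $-2H$ at $y=1$. Computing it in the variables $\ell_1,\ell_2$ shows that it is proportional to
$$\ell_1\ell_2-\ell_3^2=\ell_2\ell_3-\ell_1^2=\ell_3\ell_1-\ell_2^2 .$$
Let $\Xi=A\partial_x+B\partial_y$ have cubic coefficients. It maps (A.11) into multiples of $C$ if and only if $\ell_3$ divides $\Xi(\ell_1\ell_2)$, and cyclically. By the last display, this is equivalent to $C\mid\Xi H$.

The form $H$, and hence its gradient, is nonzero at the zeros of $C$. So these are three independent linear conditions on an eight-dimensional space. They are satisfied by the fields
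$$\tfrac12Q\,(H_y\partial_x-H_x\partial_y)+C\,(\alpha\partial_x+\beta\partial_y),$$
where $Q$ is a quadratic form and $\alpha,\beta$ are constants. Such a field vanishes only if $Q=\alpha=\beta=0$, because $Q$ must then vanish at the three zeros of $C$. These fields thus form a five-dimensional space, and are all the solutions. For real $\Xi$ the parameters are real, by uniqueness.

Setting $y=1$, $T=A-xB$, $S=4B$ and $R=\alpha-\beta x$ gives alternative (iii).

**Step 4: (c) implies (b).** Let $V=\{g\in\Pi_N:Tg'+Sg\in C\,\Pi_d\}$. We first check that $\dim V\ge d$.

- In case (i), (A.7) shows that $g\mapsto Tg'+Sg$ maps $\Pi_N$ into $\Pi_{N+1}$. The subspace $C\,\Pi_d\subset\Pi_{N+1}$ has codimension $N+1-d$, so $\dim V\ge d$.
- In case (ii), $Tg_i'+Sg_i=Ch_i$, and $g_1,g_2$ are independent because $C\ne0$.
- In case (iii), the computation of Step 3 shows that the complexification of $V$ contains the space (A.11).

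For $g\in V$, put $h=(Tg'+Sg)/C$. By (2.4), $(qg)'=hp$ and $qg$ vanishes at both endpoints. Hence $h\in\mathcal W$, $G_h=qg$ and $f_h=Dg\in\Pi_{n-1}$. The map $g\mapsto h$ is injective, so it is onto $\mathcal W$. This proves (b).

**Step 5: the representation.** By (2.4), the functions $p$, $\underline m$, $\overline m$ and $1/w$ are smooth. Differentiating $f_h=\overline mA_0-\underline mB_0$ gives
$$f_h^{(n)}=\overline m^{(n)}A_0-\underline m^{(n)}B_0+\sum_{j=0}^{n-1}\gamma_jh^{(j)}.$$
Here the $\gamma_j$ are smooth and independent of $h$, and $\gamma_{n-1}=(\underline m+\overline m)p=1/w$.

By (b), the right side vanishes identically for $h\in\Pi_{k-1}$. At a given $x$ we may therefore subtract from $h$ its Taylor polynomial of degree $k-1$ at $x$. The sum then disappears, except for its last term when $k=n-1$. By (A.1), $A_0(x)$ and $B_0(x)$ become $(-1)^kA_k(x)$ and $B_k(x)$. This is (2.5).

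The upper bound on $c^{n,k}_{p,w}$ follows. For the lower bound, fix $x$ and approximate the sign of $K^{n,k}(x,\cdot)$ by continuous functions $h^{(k)}$ bounded by one. When $k=n-1$, also prescribe $h^{(k)}(x)=\operatorname{sgn}w(x)$. For such $h$ the function $f_h^{(n)}$ is continuous, so its norm is at least $|f_h^{(n)}(x)|$.

**Step 6: finiteness.** If $k=n-1$, boundedness of $1/w$ is clearly necessary; we assume it in that case. The function $U^{n,k}$ is continuous on $I$, so by reflection it suffices to bound it near $u$. We use the data of Step 1. Since $\underline m=D/q-\overline m$,
$$U^{n,k}\le|\overline m^{(n)}|\,\frac{\mathbb E|Z-x|^k}{k!}+|(D/q)^{(n)}|\,b_{k+1}. \tag{A.12}$$
Put $\lambda=|T/S|$. Let $\xi=u-x$ if $u<\infty$, and $\xi=x$ otherwise.

Suppose $u<\infty$. Since $q\to0$, we have $T(u)=0$. Then (A.5) with $h=x-\mu$ and (A.6) give $S(u)\ne0$. Necessarily
$$S(u)<0,\qquad T'(u)\le0. \tag{A.13}$$

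Suppose $u=\infty$. Since $x^Nq\to0$, we have $S/T\sim-\alpha x^{i}$ with $\alpha>0$ and $i\ge-1$, and $\alpha>N$ if $i=-1$. Hence $T\,d/dx+S$ sends $x^j$ to a Laurent polynomial of degree exactly $j+\deg S$, for every integer $j\le N$. Comparing maximal degrees in (A.5) gives $\deg C-\deg S=N-d$, and therefore
$$\deg(CD)-\deg S\le n-k. \tag{A.14}$$

In both cases $q$ decreases near $u$, and $\lambda=O(\xi)$.

*The second term of (A.12).* A nonzero rational function $\phi$ satisfies $\phi^{(j)}=O(|\phi|\xi^{-j})$. As $q'/q=S/T$, it follows that
$$(D/q)^{(n)}=O(|D|\,q^{-1}\lambda^{-n}).$$
We also have $b_{k+1}=O(p\lambda^{k+1})$. Indeed, if $\lambda\asymp\xi$, then $p$ is asymptotic to a multiple of a power of $\xi$, and the claim follows by integration, since $b_{k+1}$ is finite. If $\lambda=o(\xi)$, then $p\lambda^{j+1}\to0$ and $(p\lambda^{j+1})'\sim-p\lambda^j$, and the claim follows from l'Hôpital's rule by induction on $j$.

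The second term is thus $O(\lambda^{k+1-n}/|w|)$. For $k=n-1$ this is bounded by assumption. For $k\ge n$ it equals $O(\lambda^{k-n}|CD/S|)$, which is bounded by (A.13) or (A.14).

*The first term of (A.12).* We have $\overline m=D\psi$, where $\psi=\overline P/q$ solves $T\psi'+S\psi=-C$. This equation has a formal series solution. If $u<\infty$, it is a power series in $u-x$, because $S(u)+jT'(u)\ne0$ for all $j\ge0$. If $u=\infty$, it is a series in descending powers of $x$, starting at $x^{N-d}$.

Let $\psi_J$ be its truncation after $J$ terms, and put $\rho=\psi-\psi_J$. Then $T\rho'+S\rho=\eta$, where the rational function $\eta$ vanishes at $u$ to an order that tends to infinity with $J$. Since $(q\rho)'=q'\eta/S$, $q\rho\to0$ and $q$ is monotone near $u$,
$$|\rho(x)|\le\sup_{(x,u)}|\eta/S| .$$
By the equation $\rho'=(\eta-S\rho)/T$, each differentiation of $\rho$ costs only a fixed power of $\xi$. So for large $J$,
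$$\overline m^{(n)}=(D\psi_J)^{(n)}+o\big((1+|x|)^{-k}\big).$$
If $u<\infty$, this is bounded. If $u=\infty$, then $D\psi_J$ has degree at most $n-k$, so $\overline m^{(n)}=O(x^{-k})$. In both cases the first term of (A.12) is bounded. ∎

## B. Proofs from Section 3

### Proof of Proposition 3.1

Suppose $\deg T\le2$. Then $S\in\Pi_1$ by (i). The positive function $q$ vanishes at both endpoints, so $S=\gamma(\mu_0-x)$ with $\gamma>0$ and $\mu_0\in I$. Hence $q$ is unimodal, and
$$\int|S|\,q/T=\int|q'|<\infty .$$
Thus $q/T$ has finite mass and finite first moment. The identity $q'=Sq/T$ shows that its normalization has mean $\mu_0$ and Stein kernel $T/\gamma$.

Suppose $\deg T=3$. Then $xS/T\to-N$. At an infinite endpoint $|x|^Nq$ would have a positive limit, so $I$ is bounded.

Let $e$ be a real zero of $T$, necessarily outside $I$. Put $t=1/(x-e)$ and
$$\tilde q=|t|^{-N}q,\qquad\tilde T=t^3T,\qquad\tilde S=-t^2\big(NT+(x-e)S\big).$$
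Then $\tilde T\,d\tilde q/dt=\tilde S\tilde q$, and $\tilde q$ vanishes at both endpoints. As a function of $t$, $\tilde T$ lies in $\Pi_2$. The polynomial $NT+(x-e)S$ is in $\Pi_2$ and vanishes at $e$, so $\tilde S\in\Pi_1$.

The first paragraph now applies to $\tilde q/|\tilde T|=|t|^{-N-3}q/T$, after changing the signs of $\tilde T$ and $\tilde S$ if necessary. ∎

### Proof of Corollary 3.2

Suppose the pair is exact for infinitely many $k$. For $k\ge5$ alternative (i) holds, and
$$\frac{p'}{p}=\frac{C'}{C}+\frac{S-T'}{T}.$$
If $\deg T=3$, the rational function $xp'/p$ tends at infinity to $\deg C-N-3\le-k-1$. This function does not depend on $k$, so $\deg T\le2$ when $k$ is large. Proposition 3.1 gives the stated form, with $\deg(CD)\le n+1-k=\delta$.

Conversely, suppose $p$ and $w$ have the stated form. Take
$$T=\tau_{p_0},\qquad q=\tau_{p_0}p_0,\qquad N=k-2+\deg C .$$
The density $p_0$ has all moments because $p$ does, and this gives the boundary condition in (2.4). Alternative (i) then holds for every $k\ge3$. ∎

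### Proof of Theorem 3.3

For $k=n+1$, alternative (i) forces $N=n-1$, with $C$ and $D$ constant. We may normalize so that $T=w$, $S=s_w$ and $q=wp$. Theorem 2.4 then gives the criterion.

By Proposition 2.2, $L_n=d^n/dx^n$. So $c^{n,n+1}_{p,w}=\sup\omega$, where $\omega=\omega_n$ is positive and bounded. Proposition 3.1 settles the case $w_3=0$, and shows that $I$ is bounded otherwise. By reflection we may assume $w_3<0$.

Take $h=x^{n+1}/(n+1)!$, for which $f_h^{(n)}=-\omega$, and differentiate (1.1) $n+1$ times. The coefficient of $f_h^{(n-1)}$ is $n(n+1)\big((n-1)w_3+s_2\big)=0$. What remains is
$$\Phi'=(v\,\omega-1)\,T^nq,\qquad\text{where}\quad\Phi=T^{n+1}q\,\omega',\quad v=-(n+1)\big(\tfrac n2T''+S'\big).$$
The function $v$ is affine, with slope $-(n+1)(n+2)w_3>0$.

Since $\Phi'$ is bounded, $\Phi$ has limits at $l$ and $u$. Both limits are zero. Otherwise $\omega$ would be unbounded, because $1/(T^{n+1}q)$ is not integrable at either endpoint.

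Suppose that $(x_1,x_2)$ is a component of $\{\Phi>0\}$, so that $\Phi\to0$ at both of its ends. Then $\Phi'(x_0)>0$ at some point $x_0$ of this interval, that is, $v(x_0)\omega(x_0)>1$. On $(x_0,x_2)$ both $v$ and $\omega$ are positive and increasing. Hence $\Phi'>0$ there, which contradicts $\Phi(x_2-)=0$. Thus $\omega$ is nonincreasing, and $\sup\omega=\omega(l+)$.

We compute this limit by l'Hôpital's rule, as in the proof of [RS26, Theorem 3.35]. By the mirror image of (A.13), $T(l)=0$, $S(l)>0$ and $T'(l)\ge0$. Since $(qT^j)'=qT^{j-1}(S+jT')$, induction on $j$ gives
$$\frac{a_{j+1}}{qT^j}\longrightarrow\prod_{i=0}^j\frac1{S(l)+iT'(l)}\qquad(x\downarrow l).$$
Hence $Ta_n/a_{n+1}\to S(l)+nT'(l)$. Also $a_{n+2}/a_{n+1}\le x-l\to0$. Therefore
$$\omega=\frac{b_{n+2}/b_{n+1}+a_{n+2}/a_{n+1}}{Ta_n/a_{n+1}+Tb_n/b_{n+1}}\ \longrightarrow\ \frac{b_{n+2}(l)/b_{n+1}(l)}{S(l)+nT'(l)},$$
which is (3.1). ∎

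### Proof of Theorem 3.6

Fix $x\in I$ and put
$$\underline r_j=\frac{a_{j+1}}{a_j},\qquad\overline r_j=\frac{b_{j+1}}{b_j},\qquad\Sigma_j=\underline r_j+\overline r_j,\qquad\Theta_j=\Big(\frac1{\underline r_j}+\frac1{\overline r_j}\Big)^{-1}.$$
The distribution and survival functions of an integrable log-concave function are log-concave [Pré73]. The same holds for each further iterated tail. So $a_j^2\ge a_{j-1}a_{j+1}$ for $j\ge1$, and likewise for $b_j$; this is a classical inequality [Bor73]. Hence $\underline r_j$, $\overline r_j$, $\Sigma_j$ and $\Theta_j$ are nonincreasing in $j$.

We have
$$W_n=\frac{a_{n+1}b_{n+1}}{\Theta_n},\qquad W_{n+1}=a_{n+1}b_{n+1}\Sigma_{n+1}.$$
In particular $\tau_p=\Sigma_1\Theta_0$. The last two envelopes in (2.3) therefore satisfy
$$\frac{a_{n+1}b_{n+1}}{\tau_pW_n}=\frac{\Theta_n}{\Sigma_1\Theta_0}\le\frac1{\Sigma_1},\qquad \omega_n=\frac{\Sigma_{n+1}\Theta_n}{\Sigma_1\Theta_0}\le1. \tag{B.1}$$

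It remains to show that $\Sigma_1\ge\sigma$. Given $Z<x$, the variable $x-Z$ has mean $\underline r_1$ and variance $2\underline r_1\underline r_2-\underline r_1^2\le\underline r_1^2$. The analogous statement holds given $Z>x$. By the variance decomposition,
$$\sigma^2\le P\underline r_1^2+\overline P\,\overline r_1^2+P\overline P\,\Sigma_1^2=(1-\overline P^2)\,\underline r_1^2+(1-P^2)\,\overline r_1^2+2P\overline P\,\underline r_1\overline r_1\le\Sigma_1^2 .$$

For sharpness, let $p(x)$ be proportional to $e^{x/\alpha}$ for $x<0$ and to $e^{-x/\beta}$ for $x>0$, continuous at zero. At $x=0$ we have $\underline r_j=\alpha$ and $\overline r_j=\beta$ for all $j$, so both inequalities in (B.1) are equalities. Moreover
$$\frac{\sigma}{\Sigma_1}=\frac{\sqrt{\alpha^2+\beta^2}}{\alpha+\beta}\longrightarrow1\qquad(\alpha\to0).$$
The extremal test functions are $h^{(n+1)}=1$ and $h^{(n)}=-\operatorname{sgn}$. The latter has $\operatorname{osc}(h^{(n)})=2\|h^{(n)}\|$. For both, $L_nf_h$ is continuous at zero, so the pointwise values bound the norms from below.

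Finally, let $\underline h=A_1/a_2$ and $\overline h=B_1/b_2$. These are averages of $h'$. By (2.2),
$$f_h=-\frac{\underline r_1\underline h+\overline r_1\overline h}{\Sigma_1},\qquad f_h'=\frac{\Theta_1}{\Theta_0}\cdot\frac{\underline h-\overline h}{\Sigma_1}.$$
Since $x-\mu=P\underline r_1-\overline P\,\overline r_1$ and $\Theta_1\le\Theta_0$, the number $\theta=(x-\mu)\Theta_1/\Theta_0$ lies in $[-\overline r_1,\underline r_1]$. Differentiating (1.1) gives
$$(\tau_pf_h')'=h'+f_h+(x-\mu)f_h'=h'(x)-\frac{(\underline r_1-\theta)\,\underline h+(\overline r_1+\theta)\,\overline h}{\Sigma_1}.$$
The fraction is a convex combination of $\underline h$ and $\overline h$. The right side is therefore at most $\operatorname{osc}(h')$ in absolute value. ∎
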